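\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\lsig{\underline{\sigma}}
\def\usig{\overline{\sigma}}
\def\cone{\mathcal{C}}
\def\rev{\mathcal{R}}

\begin{document}

\title{Mass dependence of self-diffusion in the one-dimensional Rayleigh gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a particle of mass $M$ colliding elastically with an ideal gas of unit masses on the line, at equilibrium. Its limiting variance is known to lie between $\sqrt{\pi/8}$ and $\sqrt{2/\pi}$, and to equal the second value when $M=1$. We prove that both bounds are strict for every $M\neq1$, and that they remain strict uniformly as $M\to0$. Thus the variance depends on the mass, it is maximal only for equal masses, and its zero-mass limit cannot be the equal-mass value.
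\end{abstract}

{\bf Keywords:} Rayleigh gas, tagged particle, self-diffusion, zero-mass limit\medskip

{\bf MSC Number:} 82C22 (60K35 82C70 37A60)

\tableofcontents

\section{Introduction}

\subsection{The Rayleigh gas}

Let $M>0$. We consider a point particle of mass $M$ on the line, the \emph{tracer}, surrounded by infinitely many point particles of mass $1$, the \emph{atoms}. The atoms do not interact with each other. All particles move freely, except that when the tracer, with velocity $V$, meets an atom with velocity $v$, these velocities become
\begin{equation}\label{collision}
V'=\alpha V+(1-\alpha)v,\qquad v'=(1+\alpha)V-\alpha v,\qquad \alpha=\frac{M-1}{M+1}.
\end{equation}
Let $g$ and $g_M$ be the centered Gaussian densities of variances $1$ and $1/M$. At time $0$ the tracer is at the origin and its velocity has density $g_M$. Independently, the positions and velocities of the atoms form a Poisson process $\eta$ on $\R^2$ of intensity
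\[
\lambda(dx\,dv)=g(v)\,dx\,dv.
\]
We denote by $\P$ the law of $\omega=(V,\eta)$. Almost surely the motion is defined for all $t\in\R$, with only binary collisions and finitely many of them in bounded time intervals. The flow $\Theta_t$, which maps $\omega$ to the state at time $t$ seen from the tracer, preserves $\P$. See \cite{SS86,ST86} for these facts.

Let $Q(t)$ and $V(t)$ be the position and velocity of the tracer. By symmetry $\E Q(t)=0$. Set
\[
\sigma_{\inf}^2(M)=\liminf_{t\to\infty}\frac{\E Q(t)^2}{t},\qquad
\sigma_{\sup}^2(M)=\limsup_{t\to\infty}\frac{\E Q(t)^2}{t}.
\]
Sinai and Soloveichik \cite{SS86}, and Sz\'asz and T\'oth \cite{ST86}, proved that
\begin{equation}\label{oldbounds}
\lsig^2:=\sqrt{\pi/8}\ \leq\ \sigma_{\inf}^2(M)\leq\sigma_{\sup}^2(M)\ \leq\ \sqrt{2/\pi}=:\usig^2 .
\end{equation}
The mass appears in neither bound. We want to know for which masses they are attained, and whether they are approached when $M\to0$.

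\subsection{Trajectories}\label{sec:traj}

We identify $(x,v)\in\R^2$ with the \emph{line} $\ell(t)=x+vt$. Between collisions each particle follows a line. Two colliding lines pass through the same point, so \eqref{collision} holds for the lines themselves. Consequently, once the order of the collisions is fixed, the final lines are linear functions of the initial lines.

An atom stays on the same side of the tracer forever. Each collision decreases the velocity of a left atom and increases that of a right atom. The paths of left atoms are therefore concave, and those of right atoms are convex.

Let $\rev_t\omega$ be the state obtained from $\Theta_t\omega$ by reversing all velocities. The map $\rev_t$ preserves $\P$ and turns the trajectory $Q$ into $s\mapsto Q(t-s)-Q(t)$.

\subsection{Main result}

\paragraph{Notation.} We set $a=\sqrt{2/\pi}$, so that
\[
\int_\R|v|g\,dv=2g(0)=a,\qquad\int_\R|v|^3g\,dv=2a,\qquad \usig^2=a,\qquad\lsig^2=\frac1{2a}.
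\]
Given an interval $I=(s,t]$, consider the atoms that collide with the tracer during $I$, each counted once. We define
\begin{align}
D_I&=\text{number of those on the left}-\text{number of those on the right},\label{defD}\\
\Pi_I&=\text{sum of their velocities at time }s.\label{defPi}
\end{align}
We write $D_t$ and $\Pi_t$ when $I=(0,t]$. The letters $c$ and $C$ denote positive constants, which may change from line to line.

\begin{theorem}\label{th:main}
The variance of the tracer has the following properties.
\begin{enumerate}
\item\label{main1} For every $M\neq1$,
\[
\lsig^2<\sigma_{\inf}^2(M)\leq\sigma_{\sup}^2(M)<\usig^2 .
\]
\item\label{main2} There exist $M_0,t_0,\delta>0$ such that, for all $0<M\leq M_0$ and all $t\geq t_0$,
\[
\lsig^2+\delta\leq\frac{\E Q(t)^2}{t}\leq\usig^2-\delta .
\]
\item\label{main3} There exist $M_1,c>0$ such that $\sigma_{\inf}^2(M)\geq\lsig^2+c/M$ for all $M\geq M_1$.
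\end{enumerate}
\end{theorem}

\begin{remark}[Dependence on the mass]
For $M=1$, Spitzer \cite{Spitzer69}, following Harris \cite{Harris65}, showed that $A^{-1/2}Q(At)$ converges to a Wiener process of variance $\usig^2$ as $A\to\infty$. If the mass grows with $A$, the limit is an Ornstein--Uhlenbeck position process when $M$ is proportional to $A$ \cite{Holley71}, and a Wiener process of variance $\lsig^2$ when $A^{1/2+\eps}\ll M\ll A$ \cite{ST87}. For fixed $M\neq1$, the position of the variance within the interval \eqref{oldbounds} has been investigated by simulation, see for instance \cite{BCF90}, and \cite{Khazin87}, which concluded that the lower bound is exact. B\'alint, T\'oth and T\'oth \cite[Section~3.3]{BTT07} pose the problem of proving any result on the mass dependence. Item~\ref{main1} shows that the upper bound is attained only at $M=1$ and that the lower bound is never attained. Recent work on tracers in ideal gases, such as \cite{BL26,Fougeres26}, concerns kinetic limits rather than fixed parameters.
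\end{remark}

\begin{remark}[The zero-mass limit]
A very light tracer seems to have no effect on the gas, and it was conjectured on this ground that the variance tends to $\usig^2$ as $M\to0$. This is the ``continuity hypothesis'' discussed in \cite{BFT02} and \cite[Section~3.5]{BTT07}. The simulations of Boldrighini, Frigio and Tognetti \cite{BFT02} gave instead a value near $0.74$, to be compared with $\lsig^2\approx0.627$ and $\usig^2\approx0.798$. It is proved in \cite{BTT07} that, on bounded time intervals, a light tracer acts as an inverse-square potential between its two neighbors. The same numerical value is found there for the limit system. Item~\ref{main2} disproves the continuity hypothesis. We use the limit system of \cite{BTT07} in Section~\ref{sec:light}, but convergence of trajectories is not enough for us, because $t\to\infty$ is taken before $M\to0$.
\end{remark}

\begin{remark}[Method and scope]
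The two gaps in \eqref{oldbounds} are measured by the variances of $D_t$ and of $\Pi_t-aQ(t)$ (Proposition~\ref{prop:balance}). This part is close to \cite{SS86,ST86}, and uses martingales in both time directions as in \cite{LZ88}. We prove it in full because we need errors that are uniform as $M\to0$. We then bound these variances from below through many orthogonal local contributions, a familiar device for disordered systems \cite{WA90,NP95}. In a deterministic dynamics a local change usually alters the whole future. The main point is to construct changes that modify $D$ or $\Pi$ and leave the past and the future of the tracer \emph{exactly} as they were.

We neither use nor prove that $\sigma_{\inf}=\sigma_{\sup}$. The gaps that we obtain are far smaller than those observed numerically.
\end{remark}

The balance identities are established in Section~\ref{sec:balance}, and the general lower bound on variances in Section~\ref{sec:exchange}. The local changes are constructed in Section~\ref{sec:fixed} for a fixed or large mass, and in Section~\ref{sec:light} for a small mass. Two standard computations are given in the appendices.

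\section{Balance identities}\label{sec:balance}

All constants in this section are independent of $M$ and $t$.

\subsection{Colliding atoms}

Let $S_t$ be the set of lines $\ell$ such that $\ell(s)=Q(s)$ for some $s\in[0,t]$. An atom collides before time $t$ if and only if its initial line is in $S_t$. We have $S_t=\{(x,v);\,-l_-(v)\leq x\leq l_+(v)\}$, where
\[
l_\pm(v)=\max_{0\leq s\leq t}\ \pm\,(Q(s)-vs).
\]
For a measurable function $\varphi$ with $|\varphi(x,v)|\leq C(1+|v|)$, set
\[
X^\varphi_t=\sum_{\ell\in\eta\cap S_t}\varphi(\ell)-\int_{S_t}\varphi\,d\lambda .
\]
The next lemma is proved in Appendix~\ref{app:poisson}.

\begin{lemma}\label{lem:poisson}
For all such $\varphi,\psi$, we have $\E[X^\varphi_tX^\psi_t]=\E\int_{S_t}\varphi\psi\,d\lambda$. If $|\varphi|\leq1$ and $|h|\leq1$, then $\E\exp\big(hX^\varphi_t-h^2\lambda(S_t)\big)\leq1$.
\end{lemma}

The choices $\varphi=-\mathrm{sgn}(x)$ and $\varphi=v$ give, respectively,
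\begin{equation}\label{defXY}
X_t=D_t-\int_\R(l_--l_+)\,g\,dv,\qquad Y_t=\Pi_t-\int_\R(l_-+l_+)\,vg\,dv .
\end{equation}
Put $q(v)=Q(t)-vt$. Time reversal gives $l_\pm(-v)\circ\rev_t=l_\pm(v)\mp q(v)$. It does not change the set of colliding atoms. Using also the conservation of momentum, we obtain
\begin{equation}\label{reversal}
\begin{aligned}
Q(t)\circ\rev_t&=-Q(t), & D_t\circ\rev_t&=D_t,\\
X_t\circ\rev_t&=X_t-2Q(t),\qquad & \Pi_t\circ\rev_t&=-\Pi_t+M\big(V(t)-V(0)\big).
\end{aligned}
\end{equation}

\subsection{Bounds on the displacement}

\begin{proposition}\label{prop:tails}
Let $Q^*_t=\max_{[0,t]}|Q|$. For $t\geq1$ and $r\geq4t$,
\begin{equation}\label{ballistic}
\P(Q_t^*\geq r)\leq Ce^{-cr}.
\end{equation}
Moreover, each moment of $\Xi:=\sup_{s\geq0}(1+s)^{-2/3}|Q(s)|$ is bounded uniformly in $M$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
\textbf{Step 1. Fixed time.} Let $N$ be the number of atoms in $(Q(t)-r,Q(t))$ at time $t$. Let $N'$ be the number of initial lines with $\ell(0)<0<\ell(t)$. These are Poisson variables of means $r$ and $at/2$. A left atom stays below its initial line, so $Q(t)\geq r$ implies $N\leq N'$. In that case $N\leq r/2$ or $N'\geq r/2$. By Chernoff's bound and symmetry,
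\begin{equation}\label{fixedtime}
\P(|Q(t)|\geq r)\leq4e^{-r/8}\qquad\text{for }r\geq2t .
\end{equation}

\textbf{Step 2. Maximum.} Suppose that $\max_{[0,1]}Q\geq3r$, that $Q(1)<r$, and that some atom lies in $(Q(1),Q(1)+r)$ at time $1$. Its path is convex and lies above $Q$. Hence its initial line satisfies $\ell(0)\geq3r$ and $\ell(1)\leq2r$. Such lines have total measure $\int(v-r)^+g\,dv$. Therefore $\P(Q_1^*\geq r)\leq Ce^{-cr}$. By stationarity, the same bound holds for the oscillation of $Q$ on any unit interval. Together with \eqref{fixedtime} at integer times and a union bound, this gives \eqref{ballistic}.\medskip

\textbf{Step 3. Diffusive scale.} Let $t\geq1$, $r>0$ and $\Lambda=9(t+r)$. Since $\lambda(S_t)\leq2Q_t^*+t$, we have $\P(\lambda(S_t)>\Lambda)\leq Ce^{-c(t+r)}$. Lemma~\ref{lem:poisson} with $h=\pm r/(2\Lambda)$ yields
\[
\P\big(|X_t|\geq r,\ \lambda(S_t)\leq\Lambda\big)\leq2e^{-r^2/(4\Lambda)}.
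\]
By \eqref{reversal}, $2Q(t)=X_t-X_t\circ\rev_t$, and so $\P(|Q(t)|\geq r)\leq C\exp(-cr^2/(t+r))$. We use this at integer times, and Step~2 in between. For $u\geq1$ we find
\[
\P(\Xi\geq u)\leq C\sum_{j\geq0}\exp\big(-cu(1+j)^{1/3}\big).\qedhere
\]
\end{proof}

\subsection{The two gaps}

\begin{proposition}[Balance identities]\label{prop:balance}
For $t\geq1$,
\begin{align}
\E Q(t)^2&=\usig^2t-\E D_t^2+O(t^{5/6}),\label{balanceD}\\
\E Q(t)^2&=\lsig^2t+\frac1{4a^2}\,\E\big(\Pi_t-aQ(t)\big)^2+O\big(t^{5/6}+\sqrt{Mt}\big).\label{balancePi}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Write $l_\pm(v)=q(v)^\pm+e_\pm(v)$, where $q^\pm$ are the positive and negative parts of $q$. Then $e_\pm\geq0$. Let $m(v)=\max_{0\leq s\leq t}(|Q(s)|-|v|s)$. For $v>0$,
\[
e_+(v)\leq l_+(v)\leq m(v),\qquad e_-(v)\leq l_-(v)+q(v)\leq m(v)\circ\rev_t,
\]
and the case $v<0$ is symmetric. We have $m(v)\leq\Xi+\min(\Xi t^{2/3},\Xi^3v^{-2})$. By Proposition~\ref{prop:tails},
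\[
\Big\|\int_\R(e_-+e_+)(1+v^2)\,g\,dv\Big\|_{L^2}\leq Ct^{1/3}.
\]
The function $G(w)=\int|w-v|\,vg\,dv$ satisfies $G(0)=0$ and $G'=-2g$. Thus $\int|q|\,vg\,dv=tG(Q(t)/t)=-aQ(t)+O(Q(t)^2/t)$. Step~3 above shows that $\|Q(t)\|_{L^4}\leq C\sqrt t$. We deduce from \eqref{defXY} that
\begin{equation}\label{XYapprox}
X_t=D_t+Q(t)+O(t^{1/3}),\qquad Y_t=\Pi_t+aQ(t)+O(t^{1/3})\qquad\text{in }L^2 .
\end{equation}
In the same way, Lemma~\ref{lem:poisson} gives
\begin{equation}\label{brackets}
\E X_t^2=at+O(\sqrt t),\qquad \E[X_tY_t]=t+O(\sqrt t),\qquad\E Y_t^2=2at+O(\sqrt t).
\end{equation}
In particular $D_t$ and $\Pi_t$ are $O(\sqrt t)$ in $L^2$. By \eqref{reversal},
\[
\E[D_tQ(t)]=0,\qquad 2\,\E[D_t\Pi_t]=M\,\E\big[D_t(V(t)-V(0))\big]=O(\sqrt{Mt}).
\]
The first identity in \eqref{brackets} is now \eqref{balanceD}. The second becomes $\E[Q(t)Y_t]=t+O(t^{5/6}+\sqrt{Mt})$. Up to an error of that order,
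\[
\E\big(\Pi_t-aQ(t)\big)^2=\E\big(Y_t-2aQ(t)\big)^2=2at-4at+4a^2\,\E Q(t)^2,
\]
which is \eqref{balancePi}.
\end{proof}

\section{Exchange of pieces of trajectory}\label{sec:exchange}

By \eqref{ballistic} and time reversal, we can fix a constant $\kappa\geq8$, independent of $M$, such that
\begin{equation}\label{kappa}
\P\big(|Q(s)|>\kappa|s|\text{ for some }|s|\geq L\big)\leq Ce^{-7L}
\end{equation}
for all integers $L\geq1$. An atom is said to be \emph{fast} when its speed is at least $3\kappa$.

\subsection{Exchangeable pairs}

A \emph{finite system} $\xi$ consists of the line $\ell_0=(x_0,v_0)$ of the tracer and of the lines of finitely many atoms, all taken at time $0$. It evolves by \eqref{collision}, with no other particle present. We equip the set of finite systems with the measure
\[
\nu=dx_0\,g_M(v_0)\,dv_0\otimes\sum_{n\geq0}\frac1{n!}\lambda^{\otimes n}.
\]

\begin{definition}[Exchangeable pair]\label{def:exch}
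Let $0<T\leq B$. Two finite systems $\xi,\xi'$ are \emph{exchangeable} if the following conditions hold.
\begin{enumerate}
\item[(E1)] In each of them the motion is defined for all $t\in\R$, with $|Q(t)|\leq B+|t|$, and all atoms lie in $[-B,B]$ at times $0$ and $T$.
\item[(E2)] The two states at time $0$ coincide after removing from each some fast atoms that have no collision in $(-\infty,0]$. The two states at time $T$ coincide after removing from each some fast atoms that have no collision in $[T,\infty)$.
\item[(E3)] The atoms without collision in $(0,T]$ have the same lines at time $0$ in $\xi$ and in $\xi'$.
\end{enumerate}
\end{definition}

For $Z=D$ or $Z=\Pi$, we write $Z(\xi)$ for the value of $Z_{(0,T]}$ in the finite system $\xi$.

\begin{proposition}[Lower bound on the variance]\label{prop:exchange}
Let $Z=D$ or $Z=\Pi$, and let $m,h>0$. Suppose that there is a measure $\pi$ of mass at least $m$ on the exchangeable pairs, whose two marginals are at most $\nu$, and such that $Z(\xi)-Z(\xi')\geq h$ for $\pi$-almost every pair. Then
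\[
\E\big(Z_t-AQ(t)\big)^2\geq ch^2t\qquad\text{for all }A\in\R,\ t\geq t_0,
\]
where $c,t_0>0$ depend only on $m$ and $B$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
Translate both systems of each pair by $-x_0$, divide $\pi$ by $2B$, and change $m$ and $B$ accordingly. We may then assume that $x_0=0$, and that the marginals of $\pi$ have densities $f,f'$ with values in $[0,1]$ with respect to $g_M\,dv_0\otimes\sum_n\lambda^{\otimes n}/n!$.\medskip

\textbf{Step 1. Embedding in the gas.} Let $L\geq2B$ be an integer, and let $W$ be the set of lines that meet the rectangle $\{|s|\leq L,\ |x|\leq2L\}$. It contains the atoms of $\xi$ and $\xi'$, and $\lambda(W)=4L+2aL\leq6L$. Let $\zeta$ be a Poisson process of intensity $\lambda$ on the complement of $W$. Denote by $\hat\pi$ the image of $e^{-\lambda(W)}\pi\otimes\mathrm{Law}(\zeta)$ under
\[
(\xi,\xi',\zeta)\mapsto(\omega,\omega')=(\xi\cup\zeta,\ \xi'\cup\zeta).
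\]
Its marginals have densities $f(V,\eta\cap W)$ and $f'(V,\eta\cap W)$ with respect to $\P$. Consider the event
\[
\cone=\big\{|Q(s)|\leq\kappa s\text{ for all }s\geq L,\quad|Q(s)|\leq2\kappa|s|\text{ for all }s\leq-L\big\}.
\]
By \eqref{kappa}, $\hat\pi(\omega\in\cone)\geq me^{-6L}-Ce^{-7L}=:m'$. We fix $L$, depending only on $m$ and $B$, so that $m'>0$.\medskip

\textbf{Step 2. The exchange has no effect outside $[0,T]$.} By (E1), the atoms of $\zeta$ have no collision during $[-L,L]$. On this interval $\omega$ and $\omega'$ thus evolve like $\xi$ and $\xi'$. Assume that $\omega\in\cone$. The line $\ell$ of an atom removed at time $T$ in (E2), from either system, satisfies
\begin{equation}\label{fastline}
|\ell(s)|\geq3\kappa(s-B)-B>\kappa s\qquad\text{for }s\geq L .
\end{equation}
The line of an atom removed at time $0$ satisfies $|\ell(s)|\geq3\kappa|s|-B>2\kappa|s|$ for $s\leq-L$. Hence replacing the removed atoms of $\omega$ by those of $\omega'$ does not affect the tracer, either after time $T$ or before time $0$. The two trajectories coincide outside $[0,T]$, and $\omega'\in\cone$. In the same way, $\omega'\in\cone$ implies $\omega\in\cone$. Setting
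\[
H=(f-f')(V,\eta\cap W)\,\mathbf{1}_\cone,
\]
we have $|H|\leq1$ and, for every integrable $F$,
\begin{equation}\label{HF}
\E[HF]=\int_{\{\omega\in\cone\}}\big(F(\omega)-F(\omega')\big)\,d\hat\pi .
\end{equation}

Let $\omega\in\cone$ and $I=(s,t]\supset(0,T]$. By (E3), the atoms without collision in $(0,T]$ have the same paths in $\omega$ and $\omega'$, so they contribute equally to $Z_I$. The other atoms contribute $Z(\xi)$ and $Z(\xi')$, minus, when $Z=\Pi$, the momentum that they receive during $(s,0]$. By (E2) and (E3), this momentum is the same in both systems. Therefore
\begin{equation}\label{HZ}
\E\Big[H\,\Big(Z_I-A\big(Q(t)-Q(s)\big)\Big)\Big]\geq hm' .
\end{equation}

\textbf{Step 3. Orthogonality.} Let $j\geq3L$ and $\omega\in\cone$. The states $\Theta_j\omega$ and $\Theta_j\omega'$ differ only by the atoms removed at time $T$. By \eqref{fastline}, these stay at distance at least
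\[
3\kappa(j-L-B)-B-\kappa j>2L
\]
from $Q(j)$ during $[j-L,j+L]$. So the two states have the same restriction to $W$. The two trajectories differ only at times $u\in[0,T]$, and at such times both satisfy
\[
|Q(u)-Q(j)|\leq2B+\kappa j\leq2\kappa(j-u).
\]
So $\Theta_j\omega\in\cone$ if and only if $\Theta_j\omega'\in\cone$. It follows that $H(\Theta_j\omega)=H(\Theta_j\omega')$, and \eqref{HF} gives $\E[H\cdot H\circ\Theta_j]=0$.

The functions $H\circ\Theta_{3kL}$, $0\leq k<\lfloor t/(3L)\rfloor$, are thus orthogonal and have norm at most $1$. By \eqref{HZ} and stationarity, each has scalar product at least $hm'$ with $Z_t-AQ(t)$. Bessel's inequality gives $\E(Z_t-AQ(t))^2\geq\lfloor t/(3L)\rfloor(hm')^2$.
\end{proof}

\subsection{Construction of couplings}

All our measures $\pi$ come from the following two elementary facts.

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item[(i)] Let $\nu_1,\nu_2$ be finite measures on the set of finite systems, and let $\Phi_1,\Phi_2$ be measurable maps from this set to $\R^d$. Suppose that the image of $\nu_i$ by $\Phi_i$ dominates the same measure $\rho$ for $i=1,2$. Then there is a measure $\pi$ with the same mass as $\rho$, with marginals at most $\nu_1$ and $\nu_2$, and carried by $\{\Phi_1(\xi)=\Phi_2(\xi')\}$.
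\item[(ii)] Let $\Psi(u,\mathsf p)$ be a $C^1$ map between Euclidean spaces, such that $\partial_u\Psi(u_0,\mathsf p_0)$ is onto. Let $U$ be a neighborhood of $u_0$. There is $\delta>0$ such that, whenever $|\mathsf p-\mathsf p_0|<\delta$, the image by $\Psi(\cdot,\mathsf p)$ of Lebesgue measure on $U$ dominates $\delta$ times Lebesgue measure on the ball of center $\Psi(u_0,\mathsf p_0)$ and radius $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
For (i), disintegrate $\nu_i$ along $\Phi_i$ and integrate the product of the two conditional laws against $\rho$. For (ii), complete $\Psi$ by some coordinates of $u$ to a local diffeomorphism. Then apply the inverse function theorem with parameters and Fubini's theorem.
\end{proof}

\section{Tracer of fixed mass}\label{sec:fixed}

\subsection{Cycles}

\begin{definition}[Cycle]
A \emph{cycle} is a finite system with finitely many collisions, all binary, in which the tracer is at rest at the origin before the first collision and after the last one. Every atom is required to collide, and to have non-zero initial and final velocities.
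\end{definition}

In a cycle the atoms separate linearly from the tracer as $t\to\pm\infty$. A small perturbation of the initial lines $\ell_0,\ldots,\ell_n$ therefore preserves the sequence of collisions. The final line of the tracer is then
\begin{equation}\label{finalline}
r_0\ell_0+r_1\ell_1+\dots+r_n\ell_n,\qquad r_0+r_1+\dots+r_n=1,
\end{equation}
with constant coefficients $r_i$. We call the cycle \emph{regular} if $r_i\neq0$ for some $i\geq1$. The quantities $D$ and $\Pi$ of a cycle are computed on an interval containing all its collisions.

When $M=1$, collisions only permute the velocities, and every cycle has $D=0$. This fails for all other masses.

\begin{proposition}\label{prop:odd}
For every $M\neq1$, there is a regular cycle with an odd number of atoms.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
\textbf{Step 1. Reflection in time.} Consider a finite system in which the tracer is initially at rest at the origin, and a time $\tau$ which is not a collision time. Suppose that there are finitely many collisions before $\tau$, all binary, and that each of the $k$ atoms takes part in one of them. Suppose that $U=V(\tau)\neq0$, and that the velocities of the atoms are non-zero, both initially and at time $\tau$. Suppose finally that
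\begin{enumerate}
\item[(a)] the line $\ell_*$ of velocity $-MU$ through $(\tau,Q(\tau))$ satisfies $\ell_*(t)\neq Q(t)$ for $t<\tau$;
\item[(b)] the line $\ell$ followed by any atom at time $\tau$ satisfies $\ell(\tau+s)\neq Q(\tau-s)$ for $s\geq0$.
\end{enumerate}
We add an atom with initial line $\ell_*$ and, for each $\ell$ in (b), an atom with initial line $t\mapsto\ell(2\tau-t)$. By (a) and (b), the motion before $\tau$ is unchanged. At time $\tau$ the tracer meets $\ell_*$. Their total momentum is zero, so both velocities are reversed. The tracer then retraces its path, $Q(\tau+s)=Q(\tau-s)$, colliding with the $k$ other new atoms. By (a) and (b) again, it meets nothing else. We obtain a cycle with $2k+1$ atoms.

The collisions after $\tau$ act as an invertible linear map on the lines of the tracer and of these $k$ atoms. The final line of the tracer is thus a non-trivial combination of those $k+1$ lines. The line of the tracer just after $\tau$ contains $\ell_*$ with coefficient $1-\alpha\neq0$. Hence the cycle is regular.\medskip

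\textbf{Step 2. A sufficient condition.} Suppose that, after all collisions have taken place, the tracer has velocity $U\neq0$, the left atoms have negative velocities and the right atoms have positive velocities. Then (a) and (b) hold for large $\tau$. Indeed, if for instance $U>0$, then $Q(\tau)=\max_{t\leq\tau}Q(t)$, and at time $\tau$ the left atoms are below $\min Q$. If $M>1$, a single atom of initial velocity $1$ is enough, since it leaves with velocity $-\alpha<0$.\medskip

\textbf{Step 3. The case $M<1$.} Here $\alpha<0$. Take a left atom with initial line $t$ and a right atom with initial line $1-t$. By Lemma~\ref{lem:three} there are finitely many collisions, all binary, and they alternate between the two atoms. The final velocities satisfy $v_-\leq U\leq v_+$. The total momentum is zero and the energy is positive, so $v_-<0<v_+$. If $U\neq0$, Step~2 applies.

Assume that $U=0$. Then $(v_-,U,v_+)=(-1,0,1)$. Let $R$ be the matrix that maps the three initial lines to the final ones. It is a product of reflections, one for each collision, for the scalar product with weights $(1,M,1)$. It fixes $(1,1,1)$ and maps $(1,0,-1)$ to its opposite.

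If $\det R=1$, then $R=-\mathrm{Id}$ on the orthogonal complement of $(1,1,1)$, and $U$ is twice the velocity of the center of mass. A slight change in the initial velocity of one atom preserves the sequence of collisions and makes $U\neq0$. Step~2 applies again.

If $\det R=-1$, then $R$ exchanges the lines of the two atoms and fixes that of the tracer. The number of collisions is odd. The first and the last are therefore both with the left atom, at the origin, at times $0$ and $1$. By concavity the left atom is above $0$ during $(0,1)$, and by convexity the right atom is below $1$. Hence
\[
0\leq Q\leq\max Q<1 .
\]
By \eqref{collision}, just before time $1$ the left atom, the tracer and the right atom follow the lines
\[
|\alpha|(1-t),\qquad(1+|\alpha|)(1-t),\qquad t .
\]
Take $\tau<1$ close to $1$, so that $U=-(1+|\alpha|)$. Going backward in time from $\tau$, the line $\ell_*$ lies below the line of the tracer, and it is negative after a time $(1-\tau)/M$. This gives (a). Condition (b) holds for the right atom because $\tau>\max Q$. For the left atom, it follows from the formulas above when $s\leq1-\tau$, and from $\ell(\tau+s)<0$ when $s>1-\tau$.
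\end{proof}

\subsection{Fluctuations of $D$ and $\Pi$}

\begin{proposition}\label{prop:fixed}
Let $M\neq1$. The hypothesis of Proposition~\ref{prop:exchange} holds for $Z=D$ and for $Z=\Pi$, with constants depending on $M$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
We first find two regular cycles with different values of $Z$. The cycle of Proposition~\ref{prop:odd} has $D\neq0$, and its mirror image has the opposite value. This settles the case $Z=D$.

For $Z=\Pi$, we may assume that the coefficients $r_1,\ldots,r_n$ in \eqref{finalline} are not all equal. Indeed, if they are, they are non-zero and $r_0\neq1$. Performing the cycle twice, with a long pause in between, then gives a cycle with coefficients $r_0r_i$ and $r_i$, which are not all equal. We can now perturb the initial velocities $v_i$ of the atoms so that $\sum r_iv_i$ is unchanged and $\sum v_i$ is not. This gives a second regular cycle with a different value of $\Pi$.

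Multiply all velocities by a large constant and shift time. We may then assume that in both cycles the initial and final speeds of the atoms exceed $3\kappa$, and that all collisions occur in $(0,T)$. Let $\nu_1,\nu_2$ be the restrictions of $\nu$ to small neighborhoods of the two cycles. Let $\Phi_i(\xi)\in\R^4$ consist of the initial and final lines of the tracer. By regularity $\Phi_i$ is linear and onto, and it vanishes at the cycle. So both images dominate a multiple of Lebesgue measure near $0$. The pairs given by Lemma~\ref{lem:glue}(i) are exchangeable, all atoms being removed in (E2). On these pairs $Z(\xi)-Z(\xi')$ is close to a non-zero number, which we make positive by ordering the two cycles.
\end{proof}

\subsection{Large masses}

\begin{proposition}\label{prop:heavy}
For all large $M$, the hypothesis of Proposition~\ref{prop:exchange} holds for $Z=\Pi$, with $h=M^{-1/2}$ and with $m,B$ independent of $M$.
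\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
Take $x_0\in[0,1]$ and $v_0\in[M^{-1/2},2M^{-1/2}]$. The measure of this set of lines $\ell_0$ does not depend on $M$. Let $(\eps_1,\ldots,\eps_8)=(1,-1,-1,1,1,-1,-1,1)$ and $T=9$. For $n\in\{4,8\}$, consider $n$ atoms with lines $\ell_0+k_i$, where $k_i$ lies in a small fixed neighborhood of the line $t\mapsto4\kappa\eps_i(t-i)$. For $\alpha$ close to $1$, the $i$-th atom collides exactly once, near time $i$, and leaves along a line close to $\ell_0-k_i$. The final line of the tracer is
\[
\ell_0+(1-\alpha)\Psi,\qquad\Psi=\sum_{i=1}^n\alpha^{n-i}k_i .
\]
For both values of $n$, $\Psi$ vanishes when $\alpha=1$ and each $k_i$ is at the center of its neighborhood. Apply Lemma~\ref{lem:glue}(ii) with parameter $\alpha$, and then (i) to the map $(\ell_0,\Psi)$. We obtain a measure $\pi$, of mass bounded below, on exchangeable pairs in which $\xi$ has eight atoms and $\xi'$ has four. Since $\Psi=\sum k_i+O(1/M)$ takes the same value in both,
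\[
\Pi(\xi)-\Pi(\xi')=4v_0+O(1/M)\geq M^{-1/2}.\qedhere
\]
\end{proof}

\section{Light tracer}\label{sec:light}

When $M$ is small, the tracer typically has speed of order $M^{-1/2}$, and the systems used in Section~\ref{sec:fixed} have vanishing measure. We need exchangeable pairs in which the tracer rattles between its neighbors, and in which even the phase of this rapid motion is restored at time $T$.

\begin{proposition}\label{prop:light}
For all small $M$, the hypothesis of Proposition~\ref{prop:exchange} holds for $Z=D$ and for $Z=\Pi$, with $m,h,B$ independent of $M$.
\end{proposition}

\subsection{Replacements}

Let $x_-\leq Q\leq x_+$ be the positions of the two \emph{neighbors} of the tracer, that is, of the nearest atom on each side. We use the unfolded coordinates $(z,y)$ of Appendix~\ref{app:three}. Here $z\in\R$, and $y$ is a point of the universal cover of $\R^2\setminus\{0\}$, with polar coordinates $(r,\gamma)$. As long as the neighbors are the same atoms, $(z,y)$ moves freely, and $J=r^2\dot\gamma$ is constant. Let $\theta\in(0,\pi/2)$ be given by $\cos\theta=1/(1+M)$, so that $\theta\sim\sqrt{2M}$ as $M\to0$. For $\eps=\pm1$ we have
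\begin{equation}\label{xeps}
x_\eps=pz+\eps b\,\langle y,e(\beta_\eps)\rangle,\qquad p=\frac1{\sqrt{2+M}},\quad b=\sqrt{\frac{1+M}{2+M}},
\end{equation}
where $e(\beta)=(\cos\beta,\sin\beta)$ and $\beta_\eps$ is the point of $\Lambda_\eps=-\eps\theta/2+2\theta\Z$ nearest to $\gamma$.

A \emph{replacement} on side $\eps$ occurs when another atom crosses the neighbor on that side. We speak of the \emph{entering} atom and the \emph{leaving} atom. The velocity $\dot x_\eps$ jumps by $-\eps\Delta$ for some $\Delta>0$, which means that
\begin{equation}\label{kick}
(\dot z,\dot y)\ \longmapsto\ (\dot z,\dot y)-\Delta\,\big(\eps p,\ b\,e(\beta_\eps)\big).
\end{equation}

The \emph{limit system} is obtained by setting $\theta=0$, $p=b=1/\sqrt2$ and $\beta_\pm=\gamma$. Then $x_\pm=(z\pm r)/\sqrt2$, and replacements preserve $J$. Between replacements, $x_\pm$ move as two unit masses with potential energy $J^2/(x_+-x_-)^2$. This is the system found in \cite{BTT07}.

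\subsection{Two orbits of the limit system}\label{sec:orbits}

We construct an orbit with four replacements on the left and three on the right, which begins and ends in the same way as its mirror image.

Take $J=1$, and start at time $0$ with $\dot x_-=2$, $\dot x_+=0$ and $x_+-x_-=1/\sqrt3$. By conservation of momentum and energy, $\dot x_-$ decreases to $-1$ and $\dot x_+$ increases to $3$. Let $\tau$ be large, and choose the origin so that $x_\pm(\tau)=\pm X$. Then $X/\tau\to2$ as $\tau\to\infty$, and both neighbors stay in $[-X,X]$ during $[0,\tau]$.

At time $\tau$, replace both neighbors by atoms moving inward at speed $1/2$. They slow down, turn back within distance $1$ of the origin, and return to $\pm X$ at a time $\tau'=\tau+T_*$, where $T_*\geq4(X-1)$. Extend $x_\pm$ to $[-\tau',0]$ as even functions of time. This creates a double replacement at time $-\tau$, and a single replacement at time $0$, on the left, where $\dot x_-$ jumps from $-2$ to $2$. At time $\tau'$, make one more double replacement by atoms moving inward at speed $1/2$. We now have seven replacements.

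Finally, put two atoms at rest at $\pm2X$, the \emph{spectators}. The neighbors leave $[-X,X]$ at time $\tau'+T_*$ and are then replaced by the spectators. From that moment the energy of the pair is $(4X)^{-2}$. The same happens backward in time before $-\tau'$.

This orbit is consistent, in the following sense.
\begin{enumerate}
\item[($\ast$)] Each of the seven leaving atoms stays strictly outside $[x_-,x_+]$ after its replacement, and has passed beyond the spectators before they become the neighbors. The same holds backward in time for each of the seven entering atoms.
\end{enumerate}
Indeed, an atom that leaves at time $-\tau$, $\tau$ or $\tau'$ starts from $\pm X$ with outward speed at least $1/2$. It passes $\pm2X$ within a time $2X<T_*$, while the neighbors are still in $[-X,X]$. The atom that leaves at time $0$ has velocity $-2<\dot x_-$ until time $\tau$. It is then beyond $-X$, and the same argument applies. The entering atoms are treated in the same way.

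The velocities of the seven entering atoms add up to zero. Add to both $x_-$ and $x_+$ the continuous function that vanishes outside $[-\tau,\tau']$, has slope $w$ on $(-\tau,\tau)$, and has slope $-2\tau w/T_*$ on $(\tau,\tau')$. For small $w>0$ we get another orbit satisfying ($\ast$), with all entering and leaving speeds above $2/5$. The entering velocities now add up to $(3-4\tau/T_*)w>0$.

Multiply all velocities, and $J$, by $10\kappa$. The entering and leaving atoms then have speeds above $4\kappa$. If $\tau$ was taken large enough, the energy of the pair of spectators is less than $1/4$. Shift time so that the seven replacements occur inside an interval $(0,T)$, with $|x_\pm|<2X$ on $[0,T]$, and normalize $\gamma(0)=0$. We call this the \emph{reference orbit}. The \emph{mirror orbit} has the same $y(t)$ and the opposite $z(t)$, so its replacements take place on the opposite sides. Since $z=\dot z=0$ at times $0$ and $T$, the two orbits have the same initial and final states. None of this depends on $M$.

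\subsection{Non-degeneracy}

We work near the reference orbit; the mirror orbit is treated identically. Number the replacements $j=1,\ldots,7$ chronologically, with an arbitrary order inside each double replacement. Let $\eps_j$ be their sides. Consider the variables and parameters
\[
u=(\Delta_j,\phi_j)_{1\leq j\leq7},\qquad\mathsf p=(\mathsf s,\beta_1,\ldots,\beta_7,\theta),
\]
where $\mathsf s$ is the value of $(z,y,\dot z,\dot y)$ at time $0$. They define a \emph{formal motion}. It starts from $\mathsf s$ and is free, except that the $j$-th kick \eqref{kick}, with side $\eps_j$, size $\Delta_j$ and angle $\beta_j$, is applied when
\[
\gamma=\beta_j+\theta\phi_j .
\]
Kicks are always applied in the order of their indices, the free flight between two of them being run backward if necessary. The reference orbit corresponds to a point $(u_0,\mathsf p_0)$ with $\theta=0$ and $\phi_j=0$.

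If $r_j$ is the value of $r$ at the $j$-th kick, then $J(T)=J(0)+\theta K$, where
\[
K=\sum_{j=1}^7b\,\Delta_j\,r_j\,\frac{\sin(\theta\phi_j)}{\theta}.
\]
The map
\[
\Psi(u,\mathsf p)=\big(z(T),\dot z(T),r(T),\dot r(T),\gamma(T),K\big)\in\R^6
\]
is smooth near $(u_0,\mathsf p_0)$, including at $\theta=0$. Given $\theta$ and $\mathsf s$, it determines the state at time $T$. Its value at $(u_0,\mathsf p_0)$ is the same for the reference and mirror orbits.

\begin{lemma}\label{lem:rank}
The differential $\partial_u\Psi(u_0,\mathsf p_0)$ is onto.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
At $\theta=0$ the first five components do not depend on the $\phi_j$, and $\partial K/\partial\phi_1\neq0$. It remains to control these five components by the $\Delta_j$. Now $J$ is constant, and the kicks occur at fixed angles. In terms of $\varrho=1/r$ as a function of $\gamma$, the motion of $y$ is described by
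\[
\varrho''+\varrho=\frac1{\sqrt2\,J}\sum_j\Delta_j\,\delta_{\beta_j},\qquad dt=\frac{d\gamma}{J\varrho^2}.
\]
Let $\gamma_1<\gamma_2<\gamma_3$ be the angles of the first double replacement, of the single replacement, and of the second double replacement. They are joined by straight segments, so $\gamma_2-\gamma_1$ and $\gamma_3-\gamma_2$ belong to $(0,\pi)$. The later evolution is a local diffeomorphism. It is therefore enough to control $(z,\dot z,\varrho,\varrho',t)$ just after the kicks at $\gamma_3$.

Opposite variations of the two sizes in a double replacement give an impulse to $z$ and leave $y$ unchanged. Using them at $\gamma_1$ and at $\gamma_3$, we obtain any variation of $(z,\dot z)$, with $(\varrho,\varrho',t)$ fixed.

Varying the total sizes at $\gamma_2$ and $\gamma_3$ adds multiples of $\sin(\gamma-\gamma_2)$ and $\sin(\gamma-\gamma_3)$ to $\varrho$ after $\gamma_3$. This gives any variation of $(\varrho,\varrho')$.

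Finally, by varying the three total sizes, we can add to $\varrho$ a multiple of the function equal to
\[
\frac{\sin(\gamma-\gamma_1)}{\sin(\gamma_2-\gamma_1)}\ \text{ on }[\gamma_1,\gamma_2],\qquad
\frac{\sin(\gamma_3-\gamma)}{\sin(\gamma_3-\gamma_2)}\ \text{ on }[\gamma_2,\gamma_3],
\]
and to zero elsewhere. This leaves $(\varrho,\varrho')$ unchanged after $\gamma_3$. The function is positive on $(\gamma_1,\gamma_3)$, so it changes $t$ to first order.
\end{proof}

\subsection{Back to a positive mass}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
\textbf{Step 1. Formal motions are realized.} Let $\theta>0$ and let $(u,\mathsf p)$ be close to $(u_0,\mathsf p_0)$, with
\begin{equation}\label{lattice}
|\gamma(0)|<\theta/2,\qquad\beta_j\in\Lambda_{\eps_j},\qquad\beta_{j+1}-\beta_j\geq2\theta,\qquad|\phi_j|<1/2 .
\end{equation}
The kicks are then in chronological order, and $\beta_j$ is the point of $\Lambda_{\eps_j}$ nearest to $\gamma$ at the $j$-th kick. So this kick is exactly the effect of a replacement, and it determines the line of an entering atom. Let $\xi$ be the finite system made of the tracer and its two neighbors in the state $\mathsf s$, the seven entering atoms, and two spectators with lines close to $(\pm2X,0)$.

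By \eqref{xeps}, between two successive replacements on a given side, the position and velocity of the neighbor are uniformly close to those on the corresponding arc of the reference orbit. All crossings in that orbit are transversal, including those with the spectators. Hence ($\ast$) persists if the neighborhoods are small enough, and $\xi$ follows the formal motion on $[0,T]$.

Once both spectators have become the neighbors, the total energy of the spectators and the tracer is less than $1/2$. The spectators then have speed less than $1$ and never catch up with the other atoms. The same is true backward in time. Since $J$ stays away from zero, the motion is defined for all times, apart from a null set on which a collision coincides with a replacement. Thus (E1) holds with $B$ independent of $M$. The entering atoms are fast and have no collision before time $0$, and the leaving atoms are fast and have no collision after time $T$.

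The spectators have no collision in $[0,T]$. Each of the nine other atoms is a neighbor while $\gamma$ increases by more than $2\theta$ within $(0,T)$, so it does collide in $(0,T)$.\medskip

\textbf{Step 2. Their measure.} Call \emph{initial data} the state $\mathsf s$ together with the lines of the spectators, and let $\nu_{\mathrm{in}}$ be the corresponding factor of $\nu$. In the variable $\mathsf s$, it has density
\[
(2\pi)^{-3/2}M^{-1/2}e^{-(\dot z^2+|\dot y|^2)/2}.
\]
The sector $|\gamma(0)|<\theta/2$ has opening $\theta\sim\sqrt{2M}$. So, for each fixed $\delta>0$, the initial data within $\delta$ of the reference values have $\nu_{\mathrm{in}}$-measure bounded below as $M\to0$.

Fix the initial data and the $\beta_j$. Given the earlier entering atoms, the line of the $j$-th one is determined by $\Delta_j$ and by the time $t_j$ of the kick. The velocity $\dot x_{\eps_j}$ of the leaving atom is constant over the range $|\phi_j|<1/2$. The entering atom has velocity $v=\dot x_{\eps_j}-\eps_j\Delta_j$ and initial position $x=x_{\eps_j}(t_j)-vt_j$. Therefore
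\[
\lambda(dx\,dv)=g(v)\,\Delta_j\,dt_j\,d\Delta_j=g(v)\,\Delta_j\,\frac{r_j^2}{J}\,\theta\,d\phi_j\,d\Delta_j\geq c\,\theta\,d\phi_j\,d\Delta_j .
\]
The initial data, the $\beta_j$ and $u$ can all be read from the motion of $\xi$, so our parametrization is injective. In these coordinates, for each choice of $(\beta_j)$,
\begin{equation}\label{nulower}
\nu\geq c\,\theta^7\,\nu_{\mathrm{in}}\otimes du .
\end{equation}

\textbf{Step 3. Coupling.} Fix a neighborhood $U$ of $u_0$ allowed by Step~1, and apply Lemmas~\ref{lem:rank} and~\ref{lem:glue}(ii). For all $\mathsf p$ in a fixed neighborhood of $\mathsf p_0$, the image of $du$ by $\Psi(\cdot,\mathsf p)$ dominates a fixed multiple of Lebesgue measure on a fixed ball $\mathcal B$ centered at $\Psi(u_0,\mathsf p_0)$. For small $\theta$, at least $c\theta^{-7}$ sequences $(\beta_j)$ in that neighborhood satisfy \eqref{lattice}. Summing \eqref{nulower} over them, we find that the image of $\nu$, restricted to our systems, by
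\[
\xi\mapsto(\text{initial data},\Psi)
\]
dominates $c\,\nu_{\mathrm{in}}\otimes\mathrm{Leb}_{\mathcal B}$. Here $\nu_{\mathrm{in}}$ is restricted to a fixed neighborhood of the reference values, and $c$ is independent of $M$.

After decreasing the constants, the systems close to the mirror orbit dominate the same measure. Lemma~\ref{lem:glue}(i) gives a measure $\pi$ of mass bounded below. In each pair $(\xi,\xi')$ the spectators are the same, and the tracer and its neighbors have the same states at time $0$ and at time $T$. By Step~1 the pair is exchangeable: in (E2) we remove the entering atoms at time $0$ and the leaving atoms at time $T$.

We have $D(\xi)=1$ and $D(\xi')=-1$. Moreover $\Pi(\xi)-\Pi(\xi')$ is close to twice the sum of the entering velocities of the reference orbit, which is a fixed positive number.
\end{proof}

\subsection{Conclusion}

We apply Proposition~\ref{prop:exchange} with $(Z,A)=(D,0)$ and with $(Z,A)=(\Pi,a)$, and insert the result in \eqref{balanceD} and \eqref{balancePi}. Proposition~\ref{prop:fixed} gives item~\ref{main1} of Theorem~\ref{th:main}, and Proposition~\ref{prop:heavy} gives item~\ref{main3}. By Proposition~\ref{prop:light}, there are $c,t_0>0$ such that
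\[
\E D_t^2\geq ct,\qquad\E\big(\Pi_t-aQ(t)\big)^2\geq ct
\]
for all small $M$ and all $t\geq t_0$. The errors in Proposition~\ref{prop:balance} are $O(t^{5/6})$ uniformly for $M\leq1$. Increasing $t_0$, we obtain item~\ref{main2}, and Theorem~\ref{th:main} is proved.

\appendix

\section{Exploration of the Poisson process}\label{app:poisson}

Let $S(\eta)$ be a measurable random set which is unchanged when $\eta$ is modified outside $S(\eta)$, and which almost surely contains finitely many points of $\eta$. Such a set is a stopping set. Conditionally on $\eta\cap S$, the restriction of $\eta$ to the complement of $S$ is a Poisson process of intensity $\lambda$ on that complement. See \cite[Appendix~A]{LPY23}, and also \cite{LM26}.

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Condition on $V(0)$, and set $S_t=\R^2$ when the motion on $[0,t]$ is not well defined. Atoms whose lines are outside $S_t$ have no influence on the tracer during $[0,t]$, so $S_t$ is a stopping set.

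Assume first that $\varphi$ has bounded support. The variable $\exp\big(\sum_\eta h\varphi-\int(e^{h\varphi}-1)\,d\lambda\big)$ has mean one. Its factor coming from the complement of $S_t$ has conditional mean one. Hence
\[
\E\exp\Big(hX_t^\varphi-\int_{S_t}\big(e^{h\varphi}-1-h\varphi\big)\,d\lambda\Big)=1 .
\]
Differentiating twice at $h=0$ gives $\E(X_t^\varphi)^2=\E\int_{S_t}\varphi^2\,d\lambda$. The inequality $e^u-1-u\leq u^2$ for $|u|\leq1$ gives the exponential bound.

Since $\E Q_t^*\leq t\,\E|V(0)|$, we have $\E\int_{S_t}(1+v^2)\,d\lambda<\infty$. The general case follows by truncation of $\varphi$, using convergence in $L^2$ and polarization for the first statement, and Fatou's lemma for the second.
\end{proof}

\section{The tracer between two atoms}\label{app:three}

We recall the classical reduction of three particles on a line to a billiard in a wedge, see \cite[Chapter~1]{Tabachnikov05}. Let $x_-\leq Q\leq x_+$, and set
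\[
z=\frac{x_-+MQ+x_+}{\sqrt{2+M}},\qquad y_1=\frac{x_+-x_-}{\sqrt2},\qquad y_2=\sqrt{\frac{2M}{2+M}}\,\Big(Q-\frac{x_-+x_+}2\Big).
\]
The map $(x_-,\sqrt M\,Q,x_+)\mapsto(z,y_1,y_2)$ is orthogonal. The constraint on the order becomes $|\arg y|\leq\theta/2$, where $\tan^2(\theta/2)=M/(2+M)$, that is, $\cos\theta=1/(1+M)$. Collisions are specular reflections on the two sides of this wedge. Reflecting the wedge instead of the trajectory, we obtain a free motion of $(z,y)$, with $y$ in the universal cover of $\R^2\setminus\{0\}$.

\begin{lemma}\label{lem:three}
If the three initial lines are neither concurrent nor all parallel, then there are finitely many collisions. They are binary, and they alternate between the two atoms. In the unfolded coordinates, \eqref{xeps} holds, and a change of $\dot x_\eps$ by $-\eps\Delta$ has the effect \eqref{kick}.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
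The assumption means that $J\neq0$. The straight line followed by $y$ then avoids the origin and sweeps a total angle $\pi$. Collisions are its crossings with the rays of angles $\theta/2+\theta\Z$, which are alternately images of the two sides of the wedge. This proves the first part.

In the wedge, inverting the change of variables gives $x_\eps=pz+\eps b\langle y,e(-\eps\theta/2)\rangle$, and $-\eps\theta/2$ is the point of $\Lambda_\eps$ nearest to $\arg y$. The reflections used in the unfolding preserve $\Lambda_\eps$, which gives \eqref{xeps}. Finally, $(p,\eps b\,e(\beta_\eps))$ is the unit vector along the coordinate $x_\eps$. Multiplying it by $-\eps\Delta$ gives \eqref{kick}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTT07} P.~B\'alint, B.~T\'oth and P.~T\'oth. On the zero mass limit of tagged particle diffusion in the 1-d Rayleigh-gas. \emph{J. Stat. Phys.}, 127:657--675, 2007. arXiv:math/0610125.

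\bibitem{BL26} T.~Bodineau and P.~Le~Bris. Linear Landau equation as a limit of a tagged particle in mean field interaction with a free gas. arXiv:2602.16440, 2026.

\bibitem{BCF90} C.~Boldrighini, G.~C.~Cosimi and S.~Frigio. Diffusion and Einstein relation for a massive particle in a one-dimensional free gas: numerical evidence. \emph{J. Stat. Phys.}, 59:1241--1250, 1990.

\bibitem{BFT02} C.~Boldrighini, S.~Frigio and D.~Tognetti. Numerical evidence for the low-mass behavior of the one-dimensional Rayleigh gas with local interaction. \emph{J. Stat. Phys.}, 108:703--712, 2002.

\bibitem{Fougeres26} F.~Foug\`eres. About a nonideal Rayleigh gas mixture model. arXiv:2605.19694, 2026.

\bibitem{Harris65} T.~E.~Harris. Diffusion with ``collisions'' between particles. \emph{J. Appl. Probab.}, 2:323--338, 1965.

\bibitem{Holley71} R.~Holley. The motion of a heavy particle in an infinite one dimensional gas of hard spheres. \emph{Z. Wahrsch. Verw. Gebiete}, 17:181--219, 1971.

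\bibitem{Khazin87} M.~L.~Khazin. Investigation of the diffusion of a massive particle in a one-dimensional ideal gas. \emph{Teoret. Mat. Fiz.}, 71:299--303, 1987.

\bibitem{LM26} G.~Last and I.~Molchanov. Efron type identities for stopping sets and Poisson hulls. arXiv:2608.06038, 2026.

\bibitem{LPY23} G.~Last, G.~Peccati and D.~Yogeshwaran. Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees. \emph{Random Structures Algorithms}, 63:457--511, 2023. arXiv:2101.07180.

\bibitem{LZ88} T.~J.~Lyons and W.~A.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}, 157--158:249--271, 1988.

\bibitem{NP95} C.~M.~Newman and M.~S.~T.~Piza. Divergence of shape fluctuations in two dimensions. \emph{Ann. Probab.}, 23:977--1005, 1995.

\bibitem{SS86} Ya.~G.~Sinai and M.~R.~Soloveichik. One-dimensional classical massive particle in the ideal gas. \emph{Comm. Math. Phys.}, 104:423--443, 1986.

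\bibitem{Spitzer69} F.~Spitzer. Uniform motion with elastic collision of an infinite particle system. \emph{J. Math. Mech.}, 18:973--989, 1969.

\bibitem{ST86} D.~Sz\'asz and B.~T\'oth. Bounds for the limiting variance of the ``heavy particle'' in $\R^1$. \emph{Comm. Math. Phys.}, 104:445--455, 1986.

\bibitem{ST87} D.~Sz\'asz and B.~T\'oth. Towards a unified dynamical theory of the Brownian particle in an ideal gas. \emph{Comm. Math. Phys.}, 111:41--62, 1987.

\bibitem{Tabachnikov05} S.~Tabachnikov. \emph{Geometry and Billiards}. American Mathematical Society, 2005.

\bibitem{WA90} J.~Wehr and M.~Aizenman. Fluctuations of extensive functions of quenched random couplings. \emph{J. Stat. Phys.}, 60:287--306, 1990.

\end{thebibliography}

\end{document}
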